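# The Temporal Logic EF with Successor over Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic TL[EX,EF], often called EF logic, is modal logic with a reachability operator. We characterize the regular properties of transition systems, or equivalently of their infinite tree unfoldings, that it can define. The characterization combines an algebraic condition with two topological ones, one of which uses a tree version of the strict factor topology. All three conditions are decidable. As a consequence, it is EXPTIME-complete to decide whether a formula of the modal μ-calculus has an equivalent formula in TL[EX,EF].

Over infinite trees, decidability was shown for EX alone by Otto in 1999 and for EF alone by Bojańczyk and Idziaszek in 2009. To our knowledge, the two operators together had been treated only over finite trees, by Bojańczyk and Walukiewicz.

*Subject classification:* F.4.1 Mathematical Logic, F.4.3 Formal Languages.

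## 1 Introduction

The membership problem for a logic asks whether a given regular property can be defined in that logic. It is well understood for the usual temporal logics over words, and much less so over trees; see [6]. Bojańczyk and Walukiewicz [7] solved it over finite binary trees for three fragments of CTL. These are TL[EX], which can look at successors, TL[EF], which can look at descendants, and TL[EX,EF], which can do both. The last fragment is a standard logic in verification. Its model-checking problem is decidable for some classes of infinite-state systems, such as PA processes, where that of CTL is not [12].

Temporal logics are normally interpreted over infinite trees, and there the known results cover the two operators separately. Otto [14] showed that membership in TL[EX] is EXPTIME-complete for μ-calculus formulas, and Jung and Kołodziejski [10] extended this to separation. Bojańczyk and Idziaszek [5] gave an effective characterization of TL[EF], and Blumensath and Lédl [4] treated its counting variant. For stronger logics there are results on restricted inputs. For example, Benerecetti et al. [2] recently showed that it is decidable whether an LTL formula can be expressed in CTL with past. We solve the membership problem for TL[EX,EF] over infinite trees, for arbitrary μ-calculus formulas.

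Our approach comes from the work of Kallas, Kufleitner and Lauser [11] on the successor predicate over infinite words. They pair an algebraic condition with a topological one. Their topologies record which factors of length $k$ occur in a word, or occur infinitely often, and a pumping argument bounds $k$. We follow this plan, with neighbourhoods of depth $k$ as factors. Their pumping argument inserts idempotents along a single word and does not apply to trees, where each inserted context brings new branches. We instead reduce the topological condition to invariance under redirecting one edge of a finite graph. This operation involves only two subgraphs, and these can be pumped.

Several other ingredients have earlier sources. Our algebraic condition is an unranked counterpart of the condition in [7]. Local operations guarded by equal neighbourhoods were used on finite trees by Benedikt and Segoufin [1] and by Place and Segoufin [15]. Summaries of parity games appear in [13], and Lemma 2.5 is essentially the argument of [14, 10].

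**Outline** Section 2 introduces the three conditions and shows that they are decidable (Lemma 2.1 and Proposition 2.2). Section 3 proves that together they characterize TL[EX,EF], and bounds the depth of a defining formula (Theorem 3.1). Section 4 determines the complexity of the membership problem (Theorem 4.1).

## 2 Preliminaries

**Structures** A *structure* is a directed graph whose nodes are labelled by letters from a finite alphabet $\Gamma$. For formulas with atomic propositions, $\Gamma$ is the set of valuations. Nodes may have no successors, and every node is reachable from itself. A *rooted* structure has a distinguished node.

A property of rooted structures is *regular* if it is defined by a μ-calculus formula. Regular properties are invariant under bisimulation, so they are determined by the trees that have them. Two regular properties that agree on finite structures agree on all structures [16]. Every property considered below is regular. Hence, from now on, all structures are finite.

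**Temporal Logic** Formulas of TL[EX,EF] are built from the letters using Boolean connectives and two modalities. The formula $\mathrm{EX}\,\psi$ holds at a node if $\psi$ holds at some successor, and $\mathrm{EF}\,\psi$ holds if $\psi$ holds at some reachable node. We write $\mathrm{AG}\,\psi$ for $\neg\mathrm{EF}\neg\psi$. The *depth* of a formula is its nesting depth of modalities. In examples we also use $\mathrm{EG}\,\psi$, which says that $\psi$ holds along some infinite path.

For nodes of two structures, let $x\equiv_0x'$ if they have the same letter. Let $x\equiv_{m+1}x'$ if

- they have the same letter,
- their successors meet the same $\equiv_m$-classes, and
- the nodes reachable from them meet the same $\equiv_m$-classes.

The relation $\equiv_m$ has finite index. A property is definable in depth $m$ if and only if it is invariant under $\equiv_m$.

**Automata** An *automaton* has a finite set of states, an initial state, and a priority for each state. For each state $q$ and label $a$, it has a positive Boolean formula $\delta(q,a)$ over atoms $\Diamond p$ and $\Box p$, where $p$ is a state. Acceptance is defined by the usual parity game. Eve resolves $\vee$ and $\Diamond$, Adam resolves $\wedge$ and $\Box$, and a player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

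We use the following standard facts [8, 16, 17].

- Each player has one positional strategy that wins from all of that player's winning positions.
- Boolean operations on automata increase the number of states only linearly.
- A μ-calculus formula can be translated in exponential time into an automaton with polynomially many states.
- Emptiness of an automaton of size $s$ with $m$ states is decidable in time $s^{O(1)}2^{m^{O(1)}}$, and a non-empty automaton accepts a finite structure.

Throughout, $L$ is the property defined by a μ-calculus formula of length $n$, and $\mathcal A$ is an automaton for $L$ with state set $Q$. *Exponential* means bounded by $2^{n^{O(1)}}$. An automaton is *small* if it has polynomially many states and is constructed in exponential time; its alphabet may be exponential. Let $\mathrm{acc}(x)\subseteq Q$ be the set of states from which $\mathcal A$ accepts at the node $x$.

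**Types** A *context* $c$ is a rooted structure with one unlabelled node without successors, called the hole. We write $c[t]$ for the result of replacing the hole by the rooted structure $t$. Two rooted structures $t,t'$ have the same *type* if $c[t]\in L\Leftrightarrow c[t']\in L$ for all contexts $c$. The type of a node $x$ is denoted by $\tau(x)$, and $H$ is the set of types.

A play that enters $t$ in $c[t]$ never leaves it. Hence $\mathrm{acc}(x)$ determines $\tau(x)$, and $H$ is finite. For each $g\in H$ we fix a rooted structure $t_g$ of type $g$.

Bisimilar nodes have equal types, and the type of $c[t]$ depends only on $c$ and the type of $t$. Consequently, edges into a node $x$ can be redirected to a fresh structure of type $\tau(x)$ without changing any type. To see this, first redirect them to a disjoint copy of the structure rooted at $x$, and then replace that copy. In particular, the type of a node is determined by its letter $a$ and the set $S$ of types of its successors. We denote it by $a(S)$.

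Write $g\preceq h$ if, in some structure, a node of type $g$ is reachable from a node of type $h$. In this case there is a context $w$ with a reachable hole that *turns $g$ into $h$*, meaning that $w[t]$ has type $h$ whenever $t$ has type $g$. To obtain $w$, copy a witnessing path, let each copy keep the successors of its original, and make the last copy the hole. Composing such contexts shows that $\preceq$ is a preorder. Its equivalence classes are called *components*.

**Diagrams** A *diagram* is a finite graph with two kinds of nodes. *Inner nodes* are labelled by letters. *Exits* are labelled by types and have no successors. For a node $x$ of a diagram, $\tau(x)$ and $\mathrm{acc}(x)$ are computed after replacing each exit labelled $g$ by $t_g$. Any other structure of type $g$ would give the same types.

Let $C$ be a component. A *solution in $C$* of a diagram is a map $\sigma$ from its nodes to $H$ that sends each exit to its label and satisfies

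$$\sigma(x)\in C\qquad\text{and}\qquad\sigma(x)=a\bigl(\{\sigma(y)\mid x\to y\}\bigr)$$

for each inner node $x$ with letter $a$. If the diagram has cycles, then a solution need not be equal to $\tau$. Our first two conditions are the following.

- $L$ is *definite* if no diagram has two different solutions in the same component.
- $L$ is *densely closed* if a solution in a component $C$ is equal to $\tau$ whenever every inner node can reach an exit with label in $C$.

The first condition is algebraic, since it depends only on the operations $a(S)$. The second is about limits. Cut the unfolding at $x$ at depth $i$, and replace each inner node $y$ on the cut by $t_{\sigma(y)}$. The resulting structures have type $\sigma(x)$, and they converge to the unfolding in the prefix topology. Dense closure says that the limit has this type too, provided that exits in $C$ can be reached from every inner node.

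**Lemma 2.1** *In exponential time one can compute the sets of the form $\mathrm{acc}(x)$, their types, and the preorder $\preceq$. One can also decide in exponential time whether $L$ is definite and whether it is densely closed.*

*Proof:* We use exponentially many emptiness tests for small automata. For $S\subseteq Q$, the condition $\mathrm{acc}(x)=S$ is recognized by a small automaton. So is the condition that $\mathrm{acc}(x)=S$ and some reachable node $y$ has $\mathrm{acc}(y)=S'$. Two realizable sets $S,S'$ have different types if and only if some context is accepted when its hole is declared to be accepted from exactly one of these sets of states, and rejected for the other. This is checked by a copy of $\mathcal A$ together with a copy of its complement. We obtain the types and $\preceq$. For each type $g$, choose a set $S_g$ of that type, and take $t_g$ with $\mathrm{acc}(t_g)=S_g$.

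To encode a solution $\sigma$ in $C$, annotate each inner node $x$ with $\sigma(x)$ and with the union $U$ and the intersection $V$ of the sets $S_{\sigma(y)}$ for $x\to y$. The type $a(\{\sigma(y)\mid x\to y\})$ can be computed from $a$, $U$ and $V$, by evaluating $\Diamond p$ as $p\in U$ and $\Box p$ as $p\in V$. We allow only those annotations for which this type is $\sigma(x)$ and lies in $C$. An automaton with $O(|Q|)$ states verifies $U$ and $V$ at all inner nodes.

Now $L$ is not definite if and only if some diagram carries two encoded solutions in the same component that differ at the root. It is not densely closed if and only if some diagram carries an encoded solution in a component $C$, all its inner nodes reach an exit in $C$, and the type of $\mathrm{acc}$ at the root differs from the annotation there. For each choice of $C$ and of the values at the root, these conditions are recognized by small automata. □

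### 2.1 The strict factor topology

The *$k$-factor* of a node in a diagram is its neighbourhood of depth $k$ up to bisimulation. Formally, $\mathrm{fac}_0(x)$ is the label of $x$, and $\mathrm{fac}_{k+1}(x)$ consists of this label and the set $\{\mathrm{fac}_k(y)\mid x\to y\}$. Let $\mathrm{Fac}_k(G)$ be the set of $k$-factors of the inner nodes of $G$. An induction on $m$ gives the following observation.

> (∗) Add edges $x\to v'$ to a diagram, where in each case $x$ already has a successor with the same $k$-factor as $v'$. Then no $m$-factor with $m\le k+1$ changes.

A diagram is *strongly connected* if it has an inner node and its inner nodes are mutually reachable. Consider the pairs $(G,x)$ where $G$ is strongly connected and $x$ is an inner node. A basic set of the *strict $k$-factor topology* consists of all such pairs with given values of $\mathrm{fac}_k(x)$ and $\mathrm{Fac}_k(G)$. As in [11], it fixes an initial part and the set of recurring factors.

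The basic sets form a partition. We call $L$ *$k$-factor clopen* if $\tau(x)$ is constant on each of them, and *factor clopen* if this holds for some $k$. If it holds for $k$, then it holds for all larger numbers.

**Proposition 2.2** *One can compute an exponentially bounded number $k_0$ such that $L$ is factor clopen if and only if it is $k_0$-factor clopen. It is decidable in exponential time whether $L$ is factor clopen.*

The proof follows three lemmas. A *half* is a rooted diagram that may also contain *holes*, which are nodes without successors labelled $1$, $2$ or $3$. We require that the root is an inner node, that all nodes are reachable from the root, and that every inner node reaches a hole labelled $1$ and a hole labelled $2$.

A *switch of order $k$* is a pair of disjoint halves $c,c'$ whose roots $v,v'$ have the same $k$-factor. Here $1,2,3$ are treated as ordinary labels. A switch has two *closures* $G_1$ and $G_2$. In both, edges into holes labelled $1$ are redirected to $v$, and edges into holes labelled $2$ are redirected to $v'$. Edges into holes labelled $3$ go to $v$ in $G_1$ and to $v'$ in $G_2$.

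The switch is *harmless* if the four types of $v$ and $v'$ in $G_1$ and $G_2$ are equal. Otherwise it is *harmful*.

**Lemma 2.3** *If $L$ is $k$-factor clopen, then all switches of order $k$ are harmless. If all switches of order $k$ are harmless, then $L$ is $(k+1)$-factor clopen.*

*Proof:* Both closures of a switch are strongly connected. In each closure, holes with equal labels are replaced by the same node, so $v$ and $v'$ still have the same $k$-factor. By (∗), every node has the same $k$-factor in $G_1$, in the union of $G_1$ and $G_2$, and in $G_2$. This proves the first statement.

Now suppose that all switches of order $k$ are harmless. Let $G$ be strongly connected, let $x\to v$ be an edge between inner nodes, and let $v'$ be an inner node with $\mathrm{fac}_k(v')=\mathrm{fac}_k(v)$. We claim that adding the edge $x\to v'$ changes no type.

Form a diagram with nodes $(z,i)$, where $z$ is a node of $G$ and $i$ is a *level* modulo $k+2$. Each edge $z\to z'$ of $G$ gives edges from $(z,i)$ to both $(z',i)$ and $(z',i+1)$. This diagram is strongly connected, and its projection to $G$ is a bisimulation. Add the edges $(x,i)\to(v',i+1)$ one at a time. At the end, the projection is a bisimulation with $G$ plus the edge $x\to v'$. It therefore suffices to treat one step, say from $F$ to $F'$ at level $i$.

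Put $u=(v,i+1)$ and $u'=(v',i+1)$. By (∗), these nodes have the same $k$-factor in $F$. Choose an inner predecessor $y$ of $v'$ in $G$. Attach to $F$ holes labelled $1$ and $3$ as successors of $(x,i)$, and a hole labelled $2$ as a successor of $(y,i)$. Let $c$ and $c'$ be disjoint copies of the result, rooted at $u$ and at $u'$, without unreachable nodes.

Every edge of $F$ raises the level by at most one, so the holes are at distance at least $k+2$ from the roots. Thus $(c,c')$ is a switch of order $k$. Its closures project bisimilarly onto $F$ and $F'$, respectively. Since the switch is harmless, $u$ and $u'$ have one and the same type $g$ in both $F$ and $F'$. Redirect all edges into $u$ or $u'$ to a single exit labelled $g$. This changes no type, and it makes $F$ and $F'$ identical. The claim follows.

Apply the claim until no further edge can be added. Neither types nor $(k+1)$-factors change. In the resulting diagram, a node with an inner successor of $k$-factor $\alpha$ has edges to all nodes of $k$-factor $\alpha$. If two such diagrams have the same set $\mathrm{Fac}_{k+1}$, then equality of $(k+1)$-factors is a bisimulation between them. Hence nodes with equal $(k+1)$-factors have equal types. □

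**Lemma 2.4** *In exponential time one can compute a list of pairs $(\mathcal B,\mathcal B')$ of small automata with the following properties. The reachable part of any accepted structure is a half. A switch $(c,c')$ is harmful if and only if, for some pair in the list, $\mathcal B$ accepts $c$ and $\mathcal B'$ accepts $c'$.*

*Proof:* A *summary* assigns two things to each closure $j\in\{1,2\}$, each root $r\in\{v,v'\}$ and each state $q\in Q$. The first is a player $W(j,r,q)$. The second is a set $O(j,r,q)$ of triples $(i,p,\ell)$, consisting of a hole label, a state and a priority.

For fixed $j$, consider the graph on the pairs $(r,q)$ that has an edge of weight $\ell$ from $(r,q)$ to $(r',p)$ whenever $(i,p,\ell)\in O(j,r,q)$ and label $i$ is redirected to $r'$ in $G_j$. The summary is *sound* if, for both $j$, all edges preserve the player $W$, and the largest weight on every closed walk is winning for that player.

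A switch *obeys* the summary if, for all $j,r,q$, the player $W(j,r,q)$ has a strategy from $(r,q)$ in the half rooted at $r$ such that each resulting play satisfies one of the following.

- The player wins it without reaching a hole.
- It reaches a hole labelled $i$ in a state $p$, the largest priority on it is $\ell$, and $(i,p,\ell)\in O(j,r,q)$.

Every switch obeys a sound summary. Indeed, keep parallel edges of $G_j$ distinct, let $W$ give the winners in $G_j$, and let $O$ record the outcomes of fixed positional winning strategies. Repeating a closed walk gives a play that follows one of these strategies, so the summary is sound.

Conversely, suppose that a switch obeys a sound summary. Then $W(j,r,q)$ wins from $(r,q)$ in $G_j$, by starting the appropriate strategy anew after each passage through a hole. A play with finitely many passages is won by the last strategy used. In any other play, the summary edges used infinitely often form a closed walk, so soundness applies.

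Thus $W$ determines the sets $\mathrm{acc}(v)$ and $\mathrm{acc}(v')$ in both closures. By Lemma 2.1 we can list the sound summaries for which these four sets are realizable and do not all have the same type. There are exponentially many summaries.

For a fixed summary, obedience is a separate condition on $c$ and on $c'$. Each is checked by $2|Q|$ copies of $\mathcal A$ or its complement that remember the largest priority seen. Being a half is checked with constantly many additional states. □

**Lemma 2.5** *Let $\mathcal B,\mathcal B'$ be small automata with $m$ states in total. If they accept structures whose roots have equal $4^m$-factors, then they accept structures whose roots have equal $k$-factors for every $k$. This condition is decidable in exponential time.*

*Proof:* Let $\Pi_k$ consist of the pairs $(S,S')$ of state sets for which there are two roots with equal $k$-factors, the first accepted by $\mathcal B$ from all states in $S$ and the second by $\mathcal B'$ from all states in $S'$. The set $\Pi_0$ is computed by emptiness tests.

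Say that $(U,V)$ *satisfies $S$ at the label $a$* if all formulas $\delta(q,a)$ with $q\in S$ are true when $\Diamond p$ is read as $p\in U$ and $\Box p$ as $p\in V$. Then $(S,S')\in\Pi_{k+1}$ if and only if there are a label $a$ and pairs $(U,V)$ and $(U',V')$, satisfying $S$ and $S'$ at $a$, such that

$$(V\cup\{p\},V')\in\Pi_k\ \text{ for all }p\in U,\qquad (V,V'\cup\{p'\})\in\Pi_k\ \text{ for all }p'\in U'.$$

For the forward direction, let $U$ and $V$ be the sets of states accepted at some and at all successors of the first root, and define $U',V'$ likewise. For the converse, take two roots labelled $a$ and attach the witnesses for the displayed pairs as successors.

The sets $\Pi_k$ decrease, and $\Pi_{k+1}$ is computable from $\Pi_k$ in exponential time. So the sequence is constant from $k=4^m$ on. □

*Proof (Proposition 2.2):* Let $k_1$ be the largest bound given by Lemma 2.5 for the pairs of Lemma 2.4, with $k_1=0$ if the list is empty. If there is a harmful switch of order $k_1$, then there are harmful switches of all orders, and $L$ is not factor clopen by Lemma 2.3. Otherwise the same lemma shows that $L$ is $(k_1+1)$-factor clopen. Put $k_0=k_1+1$. Lemmas 2.4 and 2.5 decide which case holds. □

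## 3 The fragment TL[EX,EF]

Our main result is that the three conditions of the previous section characterize definability.

**Theorem 3.1** *Let $L$ be a regular property, let $k_0$ be as in Proposition 2.2, and let $k=\max\{k_0,|H|^2\}$. The following are equivalent:*

(1) *$L$ is definable in* TL[EX,EF].

(2) *$L$ is definite, densely closed, and factor clopen.*

(3) *$L$ is defined by a* TL[EX,EF] *formula of depth at most $|H|(k+3)$.*

We first give examples, then the lemmas, and finally the proof of the theorem. In each example there are two types: $1$ for the structures in $L$ and $0$ for the others.

**Example 3.2** Let $\Gamma=\{a,b\}$ and $L=\mathrm{EG}\,a$. Each type can be reached from the other, so they form one component. A single $a$-node with a loop has both $0$ and $1$ as solutions. Hence $L$ is not definite. ◇

**Example 3.3** Let $L$ say that there is no infinite path from the root. Both components are singletons, so $L$ is definite. It is $1$-factor clopen, because all inner nodes of a strongly connected diagram have type $0$ as soon as there is an edge between inner nodes. However, consider a node with a loop and an edge to an exit labelled $1$. It has the solution $1$ but the type $0$. So $L$ is not densely closed. ◇

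**Example 3.4** Let $\Gamma=\{a,b\}$ and $L=\mathrm{AG}\,\mathrm{EF}\,\mathrm{EG}\,a$. Again both components are singletons, so $L$ is definite. It is also densely closed. A node that reaches an exit labelled $0$ has type $0$. If all inner nodes reach an exit and all reachable exits are labelled $1$, then all inner nodes have type $1$.

Now take a cycle consisting of $k+2$ nodes labelled $a$ followed by one node labelled $b$. The first two nodes have the same $k$-factor. By (∗), adding a loop at the first node changes no $k$-factor, but it changes the type from $0$ to $1$. So $L$ is not factor clopen. ◇

The last two examples show that neither topological condition follows from the other two conditions.

**Lemma 3.5** *If $t\equiv_kt'$, then $c[t]\equiv_kc[t']$ for every context $c$. In particular, if $L$ is definable in depth $k$, then $\equiv_k$-equivalent nodes have the same type.*

*Proof:* We show by induction on $m\le k$ that the two copies of each node of $c$ are $\equiv_m$-equivalent. For the hole this is the assumption. For any other node, the successors are nodes of $c$ and are matched by induction. The same holds for reachable nodes of $c$. Reachable nodes of $t$ and $t'$ are matched because $t\equiv_mt'$. □

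**Lemma 3.6** *If $L$ is definable in depth $k\ge1$, then $L$ is $k$-factor clopen.*

*Proof:* Let $G,G'$ be strongly connected with $\mathrm{Fac}_k(G)=\mathrm{Fac}_k(G')$, and replace each exit labelled $g$ by $t_g$. We show by induction on $m\le k$ that nodes with equal $m$-factors are $\equiv_m$-equivalent. This is clear for exits and for $m=0$.

For inner nodes, the successors are matched by induction. The reachable nodes are all the inner nodes, together with the nodes of $t_g$ for those $g$ that label a successor of an inner node. The inner nodes are matched by induction, since $\mathrm{Fac}_{m-1}(G)=\mathrm{Fac}_{m-1}(G')$. The labels $g$ are the same on both sides, since $k\ge1$. Now Lemma 3.5 applies. □

**Lemma 3.7** *If $L$ is definable in* TL[EX,EF], *then it is definite and densely closed.*

*Proof:* Let $L$ be definable in depth $k$. Let $\sigma,\sigma'$ be solutions of a diagram $G$ in a component $C$, possibly equal.

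If no inner node has a successor whose $\sigma$-value lies in $C$, then all successors of inner nodes are exits, and $\sigma=\sigma'=\tau$. So we may assume that there is an equation $a(S)=g_0\in C$ where $S$ contains a type $g_1\in C$. This has the following consequence.

> (†) For finitely many rooted structures with types in $C$, there is a structure of type $g_0$ from whose root all of them are reachable.

Indeed, take a root labelled $a$ with the successors $t_g$ for $g\in S$. For each given structure $t$, add a successor $w[t]$, where $w$ turns the type of $t$ into $g_1$.

Let $J$ be a rooted structure of type $g_0$. For $h\in C$ put $T_h=w_h[J]$, where $w_h$ turns $g_0$ into $h$. For $h\notin C$ put $T_h=t_h$. Define a structure $U(\sigma,J)$ with nodes $(x,i)$, where $x$ is an inner node of $G$ and $1\le i\le k+1$. The node $(x,i)$ has the letter of $x$. For each edge $x\to y$ it has an edge

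- to the root of $T_{\sigma(y)}$, if $y$ is an exit or $i=1$;
- to $(y,i-1)$ otherwise.

By induction on $i$, the node $(x,i)$ has type $\sigma(x)$.

We choose $J$ so that it already contains everything built on top of it, up to $\equiv_k$. Let $J_0=t_{g_0}$. By (†), there is a structure $J_{r+1}$ of type $g_0$ whose root reaches $J_r$ and all nodes $(x,i)$ of $U(\sigma,J_r)$ and $U(\sigma',J_r)$. The sets $\Delta_r$ of $\equiv_k$-classes reachable in $J_r$ increase with $r$. Hence $\Delta_r=\Delta_{r+1}$ for some $r$. Put $J=J_r$ and $\Delta=\Delta_r$.

In $U(\sigma,J)$ and $U(\sigma',J)$, every node reachable from some $(x,i)$ now has its class in $\Delta$. If $(x,i)$ reaches some $T_h$ with $h\in C$, then it reaches exactly the classes in $\Delta$.

*Definiteness.* We show by induction on $m\le k$ that, for $i>m$, the two nodes $(x,i)$ of $U(\sigma,J)$ and $U(\sigma',J)$ are $\equiv_m$-equivalent. They have the same letter. For $m\ge1$, their successors are either matched by induction or are the same structures $T_h$.

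Whether $(x,i)$ reaches some $T_h$ with $h\in C$ does not depend on the solution, because both solutions send inner nodes into $C$. If it does, then both nodes reach exactly the classes in $\Delta$. If it does not, then the parts reachable from the two nodes are identical. This completes the induction. Taking $m=k$ and $i=k+1$, Lemma 3.5 gives $\sigma(x)=\sigma'(x)$.

*Dense closure.* Suppose that every inner node of $G$ reaches an exit in $C$. Replace each exit labelled $h$ by $T_h$. This does not change types, and every inner node now reaches $J$. Every node $(x,i)$ of $U(\sigma,J)$ also reaches $J$: a path from $x$ to an exit in $C$ can either be followed to its end, or is cut off at an inner node.

We show by induction on $m\le k$ that $x\equiv_m(x,i)$ for $i>m$. Letters and successors are matched as before. The node $(x,i)$ reaches exactly the classes in $\Delta$, and $x$ reaches all of them.

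Conversely, a node reachable from $x$ is either an inner node $y$ of $G$, or lies in a structure $T_h$ attached to such a node $y$. In the first case it is $\equiv_{m-1}$-equivalent to $(y,k+1)$ by induction. In the second case it is reachable from $(y,k+1)$. In both cases it is $\equiv_{m-1}$-equivalent to a node with class in $\Delta$. This completes the induction, and Lemma 3.5 gives $\tau(x)=\sigma(x)$. □

For the converse, fix a component $C$, and let $D$ be the set of types strictly below $C$. Given a structure, we turn each node with type in $D$ into an exit labelled by its type, deleting its outgoing edges. This preserves types. It also preserves reachability between the remaining inner nodes, because $D$ is downward closed. In the next two lemmas, factors and inner nodes refer to this diagram. Note that an inner node reachable from a node with type in $C$ has its type in $C$.

**Lemma 3.8** *Let $L$ be definite and $k\ge|H|^2$. Then two nodes with types in $C$ and equal $k$-factors have the same type.*

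*Proof:* Let $R_j\subseteq C\times C$ be the set of pairs of types of nodes with equal $j$-factors. These sets decrease, so $R_j=R_{j+1}$ for some $j\le|H|^2$.

We build a diagram whose inner nodes are the pairs in $R_j$ and whose exits are the types in $D$. For each pair choose witnesses $x,x'$ with equal $(j+1)$-factors. Give the pair their common letter, and give it edges to

- the exits that are successors of $x$, which have the same labels as those of $x'$;
- all pairs $(\tau(y),\tau(y'))$, where $y$ and $y'$ are inner successors of $x$ and $x'$ with equal $j$-factors.

Every inner successor of $x$ or $x'$ takes part in such a pair. So both projections of $R_j$ are solutions in $C$. They are equal because $L$ is definite. Thus $R_j$, and hence $R_k$, contains only pairs of equal types. □

**Lemma 3.9** *Let $L$ be definite, densely closed and $k$-factor clopen, where $k\ge|H|^2$. If every type in $D$ is definable in depth $d$, then every type in $C$ is definable in depth $d+k+3$.*

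*Proof:* By Lemma 3.8, there is a map $\gamma$ with $\gamma(\mathrm{fac}_k(x))=\tau(x)$ for all nodes $x$ with type in $C$.

Call a $(k+1)$-factor *legal* if it is the factor of a node with type in $C$. Call a set of $k$-factors *legal* if it equals $\mathrm{Fac}_k(B)$ for some strongly connected diagram $B$ whose exits have labels in $D$ and whose inner nodes have types in $C$.

For an inner node $y$, let $Z(y)$ be the set of $k$-factors of the inner nodes reachable from $y$. Call $y$ *stable* if $Z(z)=Z(y)$ for all inner nodes $z$ reachable from $y$. We claim that an inner node $x$ has its type in $C$ if and only if both of the following hold.

(a) Every inner node reachable from $x$ has a legal $(k+1)$-factor.

(b) For every stable inner node $y$ reachable from $x$, the set $Z(y)$ is legal.

By a *bottom part* we mean a strongly connected component of the inner nodes from which no other inner node is reachable, together with its exits. It is a strongly connected diagram. Every inner node reaches a bottom part. Every inner node $z$ of a bottom part $B$ is stable and satisfies $Z(z)=\mathrm{Fac}_k(B)$.

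Suppose that $\tau(x)\in C$. Then all inner nodes reachable from $x$ have types in $C$, which gives (a). A stable node $y$ among them reaches a bottom part $B$, so $Z(y)=\mathrm{Fac}_k(B)$ is legal. This gives (b).

Conversely, assume (a) and (b), and restrict the diagram to the nodes reachable from $x$. Put $\sigma(y)=\gamma(\mathrm{fac}_k(y))$ for inner nodes, and let $\sigma$ send each exit to its label. By (a), each inner node $y$ has the same $(k+1)$-factor as some node $y'$ with type in $C$. Hence $\sigma(y)$ is defined and equals $\tau(y')$. Moreover, the $\sigma$-values of the successors of $y$ are exactly the types of the successors of $y'$. So $\sigma$ is a solution in $C$.

Let $z$ be an inner node of a bottom part $B$. By (b), the set $\mathrm{Fac}_k(B)$ is legal. Since $L$ is $k$-factor clopen, $z$ has the same type as an inner node of a diagram witnessing this. Thus $\tau(z)\in C$, and therefore $\tau(z)=\sigma(z)$.

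Now turn the inner nodes of all bottom parts into exits labelled by their types. This preserves $\tau$, and $\sigma$ remains a solution in $C$. Every remaining inner node reaches an exit in $C$. By dense closure, $\sigma=\tau$. In particular $\tau(x)\in C$, which proves the claim.

It remains to count modalities. Being an inner node is definable in depth $d$, and having a given $m$-factor is definable in depth $d+m$ using EX. So the value of $Z(y)$ is definable in depth $d+k+1$, and stability in depth $d+k+2$. Conditions (a) and (b) need one more AG. Finally, a node has type $h\in C$ if and only if it is inner, satisfies (a) and (b), and has a $k$-factor in $\gamma^{-1}(h)$. □

*Proof (Theorem 3.1):* "1 ⇒ 2" follows from Lemmas 3.6 and 3.7.

"2 ⇒ 3": By Proposition 2.2, $L$ is $k$-factor clopen. Apply Lemma 3.9 to the components from the bottom up, starting with $D=\emptyset$ and $d=0$. There are at most $|H|$ components, so every type is definable in depth $|H|(k+3)$. The property $L$ is a union of types.

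"3 ⇒ 1" is immediate. □

## 4 The complexity of the membership problem

Testing definability turns out to have the same complexity as testing satisfiability.

**Theorem 4.1** *It is EXPTIME-complete to decide whether a μ-calculus formula has an equivalent formula in* TL[EX,EF]. *The lower bound holds already for formulas built with* EX, EF *and* EG. *If an equivalent formula exists, then one of exponential depth can be computed.*

*Proof:* The upper bound follows from Theorem 3.1, Lemma 2.1 and Proposition 2.2. To find a formula, go through the finitely many unions of $\equiv_m$-classes, where $m$ is the bound in Theorem 3.1 (3), and test each for equivalence with $L$.

For the lower bound, satisfiability of TL[EX,EF] is EXPTIME-hard [9]; see also [3, Section 6.8]. Given a formula $\psi$ and a fresh proposition $p$, put

$$\varphi=\mathrm{EX}\,\psi\wedge\mathrm{EX}\,\mathrm{EG}\,p.$$

If $\psi$ is unsatisfiable, then $\varphi$ is equivalent to false.

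Otherwise, let $t$ be a model of $\psi$ in which $p$ holds nowhere. Let $c$ be a context whose root has the two successors $t$ and the hole. Then $c[s]$ satisfies $\varphi$ if and only if $s$ satisfies $\mathrm{EG}\,p$. If $\varphi$ were definable, then by Lemma 3.5 the property $\mathrm{EG}\,p$ would be invariant under some $\equiv_m$, and hence definable. But it is not definite, as in Example 3.2.

So $\varphi$ is definable if and only if $\psi$ is unsatisfiable. □

**Corollary 4.2** *It is decidable whether a formula of* CTL, CTL\* *or* PDL *with one atomic program can be expressed in* TL[EX,EF]. *The same holds over the class of structures in which every node has a successor.*

*Proof:* These logics translate effectively into the μ-calculus. A property $L$ is definable over structures without dead ends if and only if $L\wedge\mathrm{AG}\,\mathrm{EX}\,\mathrm{true}$ is definable over all structures. □

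## 5 Summary

A regular property of infinite trees is definable in TL[EX,EF] exactly when it satisfies the three conditions of Table 1. They correspond to the three steps of Lemma 3.9. Definiteness gives a candidate type for each node from its $k$-factor. The strict factor topology verifies the candidates in the bottom parts of a structure. Dense closure extends their correctness to all remaining nodes.

| Condition | Kind | Fails for | Decidable by |
|---|---|---|---|
| definite | algebraic | $\mathrm{EG}\,a$ | Lemma 2.1 |
| densely closed | topological | no infinite path | Lemma 2.1 |
| factor clopen | topological | $\mathrm{AG}\,\mathrm{EF}\,\mathrm{EG}\,a$ | Proposition 2.2 |

Table 1: The conditions characterizing TL[EX,EF]

**Open problems** Our proof does not decide whether two regular properties can be separated by a TL[EX,EF] formula. Lemma 2.3 passes through intermediate structures, and in the separation problem these need not have either property.

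The formulas we construct need not have the smallest possible nesting depth of EF. We do not know whether this depth is computable when EX may be used freely.

Finally, both directions of the proof add successors to nodes. Infinite trees of fixed rank, and logics that count successors, would require other local operations.
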